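\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ql}{\bar{\mathbf{Q}}_{\ell}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pct}{pct}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\swan}{Swan}
\DeclareMathOperator{\drop}{drop}
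\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{\mathbf{c}}
\DeclareMathOperator{\CC}{CC}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On optimal conductor bounds for cohomological transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 14F20, 11G20}
\keywords{Conductor, $\ell$-adic sheaves, characteristic cycle, exponential sums}

\begin{abstract}
We determine how much a cohomological transform on the line can increase the conductor of an $\ell$-adic sheaf. For Artin--Schreier kernels of given bidegree, we obtain linear bounds for the rank and the Artin conductor of the transform, which hold in every characteristic and are attained for every input sheaf. For kernels of any rank, with arbitrary wild ramification along an arbitrary curve, we obtain a sharp bound involving only the generic ramification along that curve. For each kernel, we also find the asymptotic size of the largest possible conductor in the sense of Fouvry, Kowalski and Michel.

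\medskip
\noindent\textsc{Résumé.} Nous majorons de façon optimale, en toute caractéristique, le rang et le conducteur d'Artin de la transformée d'un faisceau $\ell$-adique sur la droite par un noyau d'Artin--Schreier. Pour un noyau de rang quelconque, nous donnons une borne qui ne dépend que de sa ramification générique.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

This paper returns to a problem of Fouvry, Kowalski and Michel~\cite{FKM}. An $\ell$-adic sheaf $\cK$ on a product of two lines acts on sheaves on the line by
$$
T^i_{\cK}(\cF)=R^ip_{1,!}(p_2^*\cF\otimes\cK),\qquad 0\leq i\leq 2,
$$
and one asks \emph{how large the conductor of $T^i_{\cK}(\cF)$ can be}, given that of $\cF$.

Over a finite field $\Ff$, the alternating sum of the trace functions of these three sheaves is
$$
x\longmapsto\sum_{y\in\Ff}t_{\cK}(x,y)\,t_{\cF}(y),
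$$
and their conductors govern the constants in any application of the Riemann Hypothesis to this function. The basic example is the Fourier transform, with kernel $\psi(xy)$. Writing $c=\cond(\cF)$, the bound proved in that case in~\cite[Prop.~8.2]{FKM1} is $10c^2$. For a kernel $\psi(f(x,y))$, where $f$ is a rational function of conductor $d$, the main theorem of~\cite{FKM} states that
\begin{equation}\label{eq-fkm}
\cond(T^i_{\cK}(\cF))\leq(2dc)^A
\end{equation}
for an unspecified exponent $A$, provided that $d<p$ and $\cF$ is a middle extension.

Sawin's quantitative sheaf theory~\cite{SFFK} has since superseded~\eqref{eq-fkm}. It bounds the complexity of the transform by a constant times the product of the complexities of $\cK$ and $\cF$, for all sheaves and all $p$. The complexity of $\cF$ can be of order $c^2$ and that of $\cK$ of order $d^2$, so this gives at best $O(d^2c^2)$. For kernels of higher rank, Hu and Teyssier~\cite{HT} bound Betti numbers by the rank times a polynomial in the largest slope; the polynomial depends on the ramification locus. As far as we know, these are the strongest general results available, and neither gives sharp constants.

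Our goal is to find the sharp bounds. We replace~\eqref{eq-fkm} by
$$
\cond(T^i_{\cK}(\cF))\leq 12d^2c+d(c+1)^2,
$$
with no condition on $p$ or $\cF$, and this order of magnitude is optimal. It follows from two inequalities for the rank and the Artin conductor whose coefficients are exactly the best possible (Theorem~\ref{th-as}). We then treat kernels of any rank (Theorems~\ref{th-general} and~\ref{th-kernel}), and compute the leading constant as $c\to\infty$ for each kernel (Theorem~\ref{th-constant}). For the Fourier transform, the largest conductor is $c^2/2+O(c)$.

\begin{remark}
(1) The passage from the trivial input sheaf to an arbitrary one by exchanging two summations is the central idea of~\cite{FKM}. The specialization principle used in Section~\ref{sec-spec} is due to Katz~\cite{Katz}, and was applied to Betti numbers by Wan and Zhang~\cite{WZ}.

(2) Twisting by an auxiliary sheaf whose ramification dominates is a technique of Hu~\cite{Hu} and Hu--Teyssier~\cite{HT}. Inseparability was used to force local acyclicity by Saito~\cite{Saito2} and in~\cite{HT}. The twist of Section~\ref{sec-twist} dominates in one direction only, and this is what removes the rank from our bound.

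(3) Exact formulas for Euler characteristics on surfaces are due to Deligne and Laumon~\cite{Lau2}, Kato~\cite{Kato} and Saito~\cite{Saito}. Outside non-degenerate cases, they contain local terms at the bad points of the ramification locus. Theorem~\ref{th-kernel} is an inequality with no such terms.
\end{remark}

\subsection*{Notation}
All our invariants are geometric, so we work over an algebraically closed field $k$ of characteristic $p>0$. A sheaf is a constructible $\Ql$-sheaf, with $\ell\neq p$. \emph{A sheaf given on an open set is always extended by zero.} We fix a non-trivial character $\psi$ of $\Ff_p$; characters of larger finite fields amount to rescaling $f$.

We put $S=\Pp^1\times\Pp^1$, with coordinates $X$, $Y$, and denote by $H$ the divisor class of bidegree $(1,1)$. For a sheaf $\cK$ on $S$, its restrictions to the vertical line $X=x$ and the horizontal line $Y=y$ are $\cK_x$ and $\cK^y$. ``General'' means ``in a dense open set''. Slopes are normalized so that their sum is the Swan conductor.

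\section{Statement of the main results}

For a sheaf $\cF$ on a smooth curve, let $\drop_x(\cF)=\rank(\cF)-\dim\cF_x$, and define the \emph{Artin conductor} by
$$
a_x(\cF)=\drop_x(\cF)+\swan_x(\cF),\qquad a(\cF)=\sum_xa_x(\cF).
$$
These invariants extend to complexes by additivity. On $\Pp^1$, the Euler--Poincaré formula reads $\chi(\Pp^1,\cF)=2\rank(\cF)-a(\cF)$.

Let $\pct(\cF)$ be the dimension of the space of punctual (finitely supported) sections, and $\cF^\flat$ the quotient of $\cF$ by the subsheaf they generate. The conductor of a sheaf on $\Aa^1$, as defined in~\cite{FKM}, is
$$
\cond(\cF)=\rank(\cF)+\sing(\cF)+\sum_{x\in\Pp^1}\swan_x(\cF)+\pct(\cF),
$$
where $\sing(\cF)$ counts the points where $\cF$ is not lisse, including $\infty$ if $\cF$ is ramified there. For a sheaf $\cG$ on $\Pp^1$, we let $\cond(\cG)$ be the conductor of its restriction to $\Aa^1$. The drop of $\cG^\flat$ is positive at each of its singular points, so
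\begin{equation}\label{eq-c-a}
\cond(\cG)\leq\rank(\cG)+a(\cG^\flat)+2\pct(\cG).
\end{equation}
Conversely, if $\cF$ is a sheaf on $\Aa^1$ of rank $r$ and conductor $c$, then on $\Pp^1$ we have
\begin{equation}\label{eq-a-c}
a(\cF^\flat)\leq r(c+1-r)\leq(c+1)^2/4.
\end{equation}

\begin{definition}[Kernels]
A \emph{kernel} is a lisse sheaf $\cK$ of rank $\rho\geq1$ on $U=S-D$, where $D$ is a reduced ample curve, so that $U$ is affine. It is \emph{split} if, on some dense open set, it has a non-zero subquotient of the form $\cB_1\boxtimes\cB_2$. For a sheaf $\cF$ on $\Pp^1$, we write $T^i=T^i_{\cK}(\cF)$ and $\cQ=(T^2)^\flat$.
\end{definition}

Let $m,n\geq1$, and let $f=f_1/f_2$, where $f_1$ and $f_2\neq0$ are forms of bidegree $(m,n)$. The sheaf $\cL_{\psi(f)}$ on $\{f_2\neq0\}$ is an \emph{Artin--Schreier kernel of bidegree $(m,n)$}. For $\cF$ on $\Aa^1$, the restrictions of the $T^i$ to $\Aa^1$ are the transforms of~\cite{FKM}. A function of conductor $d$ in their sense may be written with $m=n=d$.

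\begin{theorem}[Conductor of Artin--Schreier transforms]\label{th-as}
Let $\cK$ be an Artin--Schreier kernel of bidegree $(m,n)$, in any characteristic.

\emph{(1)} Let $\cF$ be a sheaf on $\Pp^1$ without punctual sections, of rank $r$ and Artin conductor $a$. If $\cK$ is not split, then $\cQ=0$ and
\begin{align*}
\rank(T^1)&\leq(2n-2)r+a,\\
a(T^1)+\pct(T^2)&\leq(6mn-4m)r+2ma.
\end{align*}
For every $p$, $m$, $n$ and $\cF$, some non-split kernel of bidegree $(m,n)$ gives equality in both. If $\cK$ is split, the bounds hold after adding $r$ and $2mr$ respectively.

\emph{(2)} For every sheaf $\cF$ on $\Aa^1$, of conductor $c$, and for $0\leq i\leq2$, we have
$$
\cond(T^i)\leq12mnc+m(c+1)^2.
$$
\end{theorem}

For an arbitrary kernel, the coefficients are expressed through
$$
\alpha=a(\cK^y),\qquad\beta=a(\cK_x),\qquad\kappa=\kappa(\cK)=\chi(S,\cK)+2\beta-4\rho,
$$
where $x$ and $y$ are general. By the Euler--Poincaré formula, $\kappa=a(Rp_{1,*}\cK[1])$.

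\begin{theorem}[Conductor of general transforms]\label{th-general}
Let $\cK$ be a kernel, and let $\cF$ be a sheaf on $\Pp^1$ without punctual sections, of rank $r$ and Artin conductor $a$. Then $T^0=0$, the sheaf $T^1$ has no punctual sections, and
\begin{align*}
\rank(T^1)&\leq(\beta-2\rho)r+\rho a+\rank(\cQ),\\
a(T^1)+\pct(T^2)&\leq\kappa r+\alpha a+a(\cQ).
\end{align*}
Both are equalities if $\cF$ is lisse at the points of a finite set $\Theta$ depending only on $\cK$. Moreover $\rank(\cQ)\leq\rho r$ and $a(\cQ)\leq\alpha r$, and $\cQ=0$ unless $\cK$ is split.
\end{theorem}

The numbers $\alpha$ and $\beta$ are computed on curves, whereas $\kappa$ depends on the whole surface. The hardest result of the paper bounds $\kappa$ by invariants of codimension one.

\begin{definition}[Bounded ramification]
Let $D_j$ be the components of $D$, and let $A=\sum A_jD_j$ and $C=\sum C_jD_j$ be $\Qq$-divisors. We say that $\cK$ is \emph{bounded by $(A,C)$} if, for every morphism $u\colon Z\to S$ from a smooth connected curve whose image meets $U$, and every $z\in u^{-1}(D)$, we have
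$$
a_z(u^*\cK)\leq\ord_z(u^*A),\qquad 1+\lambda\leq\ord_z(u^*C)
$$
for all slopes $\lambda$ of $u^*\cK$ at $z$.
\end{definition}

Every kernel is bounded by such a pair. Indeed, by theorems of Hu--Yang~\cite{HY} and Hu~\cite[Th.~1.4]{Hu}, one may take for $A_j$ the total dimension, and for $C_j$ the largest non-logarithmic Abbes--Saito slope, of $\cK$ at the generic point of $D_j$.

\begin{theorem}[Bound for the kernel]\label{th-kernel}
If $\cK$ is bounded by $(A,C)$, then
$$
\kappa+2\alpha\leq A\cdot C.
$$
\end{theorem}

The singularities of $D$ are arbitrary, and no non-degeneracy is assumed. Equality holds for tame and for wild kernels described in Section~\ref{sec-special}; we do not claim that it occurs for every pair $(A,C)$.

\begin{theorem}[The leading constant]\label{th-constant}
Let $\cK$ be a kernel, and let $\sigma$ be the sum of the Swan conductors of $\cK^y$ for general $y$. As $\cF$ ranges over sheaves on $\Aa^1$, we have
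$$
\max_{\cond(\cF)\leq c}\cond(T^1_{\cK}(\cF))=\frac{\rho+\sigma}{4}\,c^2+O_{\cK}(c).
$$
The same holds if $\cF$ is required to be a middle extension.
\end{theorem}

The plan is as follows:
\begin{enumerate}
\item we prove Theorem~\ref{th-general} by exchanging the two projections;
\item we show that $\kappa$ can only decrease under specialization, which reduces Theorem~\ref{th-as} to the case of a general $f$;
\item we deform an arbitrary kernel to a twist whose characteristic cycle can be computed, and obtain Theorem~\ref{th-kernel};
\item we separate drops from Swan conductors, and obtain Theorem~\ref{th-constant}.
\end{enumerate}

\section{Diophantine motivation of the proof}

This section is heuristic and is not used later. The Artin conductor of a sheaf with trace function $t$ is the number of Frobenius eigenvalues in the sum of $t(x)\xi(x)$, where
$$
\xi(x)=\chi\Bigl(\frac{x-x_1}{x-x_2}\Bigr)
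$$
for a non-trivial multiplicative character $\chi$ and general $x_1$, $x_2$. For a transform, this sum is
$$
\sum_x\xi(x)\sum_yt_{\cK}(x,y)t_{\cF}(y)=\sum_yt_{\cF}(y)\sum_x\xi(x)t_{\cK}(x,y).
$$
The inner sum on the right has rank $\alpha$ and conductor $\kappa+2\alpha$, and $\xi$ removes its main term. Hence we only have to estimate the conductor of one tensor product on a curve.

For Theorem~\ref{th-kernel}, think of $t_{\cK}$ as a sum of $\rho$ oscillating terms. Then $\kappa+2\alpha$ counts their stationary points, each defined by the vanishing of two partial derivatives. Multiply by $\psi(wg^q)$, where $q$ is a power of $p$, $w$ is a coordinate, and $g^q$ has polar divisor just beyond $C$. Since $d(wg^q)=g^q\,dw$, the first derivative is replaced by one of degree about $C$. The second is unchanged, and has total degree at most $A$. Bézout's theorem then predicts $A\cdot C$.

\section{Preliminaries}

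\subsection{General results from étale cohomology}

Ranks, drops, slopes and Euler characteristics are unchanged when a sheaf is replaced by the reduction modulo $\ell$ of a lattice. The same holds for the total dimension (dimension plus Swan conductor) of vanishing cycles. Statements about local acyclicity and characteristic cycles will always refer to such a reduction.

\begin{proposition}\label{pr-etale}
\emph{(1)} Let $\pi\colon W\to B$ be an affine morphism to a smooth curve, and let $\cA$ be a sheaf on $W$ such that $\cA[d]$ is perverse. Then $R^i\pi_!\cA=0$ for $i<d-1$, and $R^{d-1}\pi_!\cA$ has no punctual sections.

\emph{(2)} Let $W\to B$ be a smooth relative curve over a variety, let $D\subset W$ be finite and flat over $B$, and let $\cA$ be lisse on $W-D$. The function $b\mapsto\sum_{z\in D_b}a_z(\cA|W_b)$ is constructible and lower semicontinuous. If it is constant, then $W\to B$ is universally locally acyclic for $\cA$.

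\emph{(3)} Let $t\colon W\to\Aa^1$ be locally acyclic for $\cA$, let $I\subset W$ be a section of $t$, and let $u$ be a function on $W$ such that $(u,t)\colon W-I\to\Aa^2$ is locally acyclic for $\cA$. Then the total dimension of the vanishing cycles of $(\cA|W_t,u)$ at the point $I_t$ is independent of $t$.

\emph{(4)} Let $\cA$ be lisse on the complement of a curve in a smooth surface $W$. Its characteristic cycle $\CC(\cA)$ is an effective conical cycle of dimension $2$ in $T^*W$, whose support is the singular support of $\cA$. If $du$ meets this support in an isolated point above $z$, the intersection multiplicity $(\CC(\cA),du)_z$ is the total dimension of the vanishing cycles $\Phi^1_z(\cA,u)$. The formation of $\CC$ commutes with restriction to a properly transversal curve. If $W$ is projective, then $\chi(W,\cA)=(\CC(\cA),T^*_WW)$.
\end{proposition}

\begin{proof}
(1) is Artin's theorem~\cite[Cor.~4.1.2]{BBD}, and (2) is the theorem of Deligne and Laumon~\cite[Th.~2.1.1]{Lau1}. For (3), see~\cite[Prop.~2.16]{Saito}. For (4), see~\cite[Th.~5.9, Prop.~5.14, Th.~7.6, Th.~7.13]{Saito}, noting that $\cA[2]$ is perverse.
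\end{proof}

We also apply (2) near a point where $D$ is only quasi-finite and flat, since it becomes finite after étale localization.

\subsection{Tensor products}

Call a complex $\cG$ on $\Pp^1$ \emph{admissible} if $\cG[1]$ is perverse. This means that $\mathcal{H}^0(\cG)$ has no punctual sections, $\mathcal{H}^1(\cG)$ is punctual, and the other cohomology sheaves vanish.

\begin{lemma}\label{lm-tensor}
Let $\cG_1$, $\cG_2$ be admissible, of ranks $r_1$, $r_2$, and put
$$
\delta_y(\cG_1,\cG_2)=r_2a_y(\cG_1)+r_1a_y(\cG_2)-a_y(\cG_1\otimes\cG_2).
$$
Then $\delta_y\geq\drop_y(\cG_1)\drop_y(\cG_2)\geq0$, and $\delta_y=0$ if one of the two is lisse at $y$.
\end{lemma}

\begin{proof}
The drops $d_1$, $d_2$ are non-negative, and the drop of the tensor product is $r_2d_1+r_1d_2-d_1d_2$. The slopes of a tensor product of two representations of pure slope are at most the larger of the two slopes. Hence $\swan_y(\cG_1\otimes\cG_2)\leq r_2\swan_y(\cG_1)+r_1\swan_y(\cG_2)$, with equality if one factor is unramified.
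\end{proof}

\subsection{A characteristic cycle}

\begin{lemma}\label{lm-cc}
Let $D=\bigcup D_j$ be a curve in a smooth surface $W$, and let $\cA$ be lisse of rank $R$ on $W-D$. Let $P=\sum P_jD_j$ be a $\Qq$-divisor, $\Lambda\subset T^*W|_D$ a line subbundle, and $\Sigma\subset D$ a finite set. Assume that
$$
a_z(\cA|Z)=R\,(P\cdot Z)_z
$$
whenever $z\in D-\Sigma$ and $Z\not\subset D$ is a smooth curve through $z$ on whose tangent line $\Lambda_z$ is non-zero. Then there are integers $m_z$ such that
$$
\CC(\cA)=R[T^*_WW]+R\sum_jP_j[\Lambda|_{D_j}]+\sum_{z\in\Sigma}m_z[T^*_zW].
$$
\end{lemma}

\begin{proof}
We may assume that $W$ is affine. Suppose the singular support has a component other than those listed; it lies above $D$. Choose on it a point $(z,\xi)$ lying on no other component, with $z\notin\Sigma$ and $\xi\notin\Lambda_z$. Choose also a general point $z_j$ on each $D_j$. By interpolation, there is a function $u$ such that $du(z)=\xi$, and such that $u(z_j)\neq u(z)$ and $du(z_j)$ is outside the singular support for all $j$. Then $(z,\xi)$ is an isolated point of intersection of $du$ with the singular support. By Proposition~\ref{pr-etale}~(4), the vanishing cycles of $u$ at $z$ are non-zero.

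On the other hand, near $z$, the curve $D$ is quasi-finite and flat over the $u$-line, and the hypothesis applies to the level curves of $u$. The function in Proposition~\ref{pr-etale}~(2) is thus $R$ times the intersection number of $P$ with a level curve, which is constant. So $u$ is locally acyclic at $z$, a contradiction.

Finally, restricting to a general curve transversal to $D_j$ shows that the multiplicity of $\Lambda|_{D_j}$ is $RP_j$.
\end{proof}

\section{Examples and applications}

\subsection{The order of magnitude in Theorem~\ref{th-as}~(2)}

Let $p\nmid mn$ and $f=X^m+Y^n$. Let $\cF=\cL_{\chi(g)}^{\oplus r}$, where $\chi$ is non-trivial and $g$ is a polynomial with $\nu\geq1$ simple roots and no others. Then $\cond(\cF)\leq r+\nu+1$, and
$$
T^1=\cL_{\psi(X^m)}\otimes H^1_c(\Aa^1,\cF\otimes\cL_{\psi(Y^n)}),
$$
where the cohomology space has dimension $r(n+\nu-1)$. For $c\geq3$, take $r=\lfloor(c-1)/2\rfloor$ and $\nu=c-1-r$. We get $\cond(\cF)\leq c$ and $\cond(T^1)\geq(mnc+mc^2)/16$. Thus only the numerical constants in Theorem~\ref{th-as}~(2) can be improved.

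\subsection{Kernels of higher rank}

\begin{corollary}
If $\cK$ is bounded by $(A,C)$ and $\cF$ is a sheaf on $\Aa^1$ of conductor $c$, then
$$
\cond(T^1_{\cK}(\cF))\leq2(A\cdot C)\,c+\tfrac12(A\cdot H)(c+1)^2.
$$
\end{corollary}

\begin{proof}
We may replace $\cF$ by $\cF^\flat$, by~\eqref{eq-punct} below. By~\eqref{eq-c-a} and Theorem~\ref{th-general}, the conductor is at most $(\kappa+\alpha+\beta-\rho)r+(\rho+\alpha)a$. We have $\rho\leq\alpha$ and $\alpha+\beta\leq A\cdot H$. Also $A\cdot H\leq A\cdot C$, since $C\geq D$ and $D$ is ample. Now apply Theorem~\ref{th-kernel} and~\eqref{eq-a-c}.
\end{proof}

\section{Setting up the proof}

We write $\cG=Rp_{1,*}(p_2^*\cF\otimes\cK)[1]$. The first three theorems rest on the following steps.

\begin{proposition}\label{pr-steps}
Let $\cK$ be a kernel, and let $\cF$, $r$, $a$ be as in Theorem~\ref{th-general}.
\begin{enumerate}
\item We have $\rank(\cG)\leq(\beta-2\rho)r+\rho a$ and $a(\cG)\leq\kappa r+\alpha a$, with equality if $\cF$ is lisse on a finite set $\Theta$ depending only on $\cK$.
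\item The assertions of Theorem~\ref{th-general} about $T^0$, the punctual sections of $T^1$, and $\cQ$ hold.
\item Let $B$ be a smooth connected affine curve. Let $(\cK(b))_{b\in B}$ be the family of kernels defined by a lisse sheaf on the complement of a relatively ample relative divisor in $S\times B$. Assume that $H^2(\Pp^1,\cK(b)_x)=0$ for general $(x,b)$. Then $\kappa(\cK(b_0))\leq\kappa(\cK(b))$ for every $b_0$ and general $b$.
\item For an Artin--Schreier kernel of bidegree $(m,n)$, we have $\alpha\leq2m$, $\beta\leq2n$ and $\kappa\leq6mn-4m$. For general $f$, these are equalities and the kernel is not split.
\item Let $\cK$ be bounded by $(A,C)$. Let $q>1$ be a power of $p$ and $e$ a power of $\ell$. Let $E=\sum b_jD_j$, with $b_j\geq1$ prime to $p\ell$, and put $\eps_j=b_j/e$ and $P=q\sum\eps_jD_j$. Assume that
$$
\rho\eps_j<1,\qquad(q-1)\eps_j>C_j\qquad\text{for all }j,
$$
and that $\cO(E)\simeq L^{e}$, where $L(-H)$ is very ample. Then
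$$
\kappa\leq(A+\rho P/q)\cdot P+\rho q\,H\cdot P.
$$
\end{enumerate}
\end{proposition}

We first deduce the theorems from this proposition.

\medskip
\textbf{Step 1.} Since $T^0=0$, we have $\rank(\cG)=\rank(T^1)-\rank(\cQ)$ and $a(\cG)=a(T^1)+\pct(T^2)-a(\cQ)$. So (1) and (2) give Theorem~\ref{th-general}.

\medskip
\textbf{Step 2.} Together with (4), this gives the inequalities of Theorem~\ref{th-as}~(1). For equality, take $f$ general and apply an automorphism of the $Y$-line which moves $\Theta$ away from the singularities of $\cF$.

Now let $\cF$ be arbitrary, with punctual subsheaf $\cF^{\pct}$. The long exact sequence gives
\begin{equation}\label{eq-punct}
T^0_{\cK}(\cF)=\bigoplus_y\cF^{\pct}_y\otimes\cK^y,\qquad T^i_{\cK}(\cF)=T^i_{\cK}(\cF^\flat)\quad(i=1,2).
\end{equation}
Each $\cK^y$ has rank at most $1$ and Artin conductor at most $2m$, so $\cond(T^0)\leq(2m+1)c$. With $a=a(\cF^\flat)$, we obtain from~\eqref{eq-c-a} that
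\begin{align*}
\cond(T^1)&\leq(6mn+2n-2m-1)r+(2m+1)a,\\
\cond(T^2)&\leq(12mn-2m+1)r+4ma.
\end{align*}
Theorem~\ref{th-as}~(2) follows from~\eqref{eq-a-c}.

\medskip
\textbf{Step 3.} We prove Theorem~\ref{th-kernel}. For $q$ large, choose $e$ and integers $b_j$ prime to $p\ell$ with
$$
\frac{C_j}{q-1}<\frac{b_j}{e}<\frac{C_j}{q-2}<\frac1\rho.
$$
Let $N\geq2e$ be a multiple of $e$ prime to $p$. Let $\pi_1,\pi_2\colon\Pp^1\to\Pp^1$ be cyclic coverings of degree $N$, each branched at two general points, and let $\pi=\pi_1\times\pi_2$.

The sheaf $\pi_{2,*}\Ql$ has rank $N$ and Artin conductor $2N-2$, and it is lisse on $\Theta$. By the projection formula and the equality case of (1), we have $\kappa((1\times\pi_2)^*\cK)=N\kappa+(2N-2)\alpha$. Pulling a complex back by $\pi_1$ multiplies its Artin conductor by $N$ if it is lisse at the branch points. Hence
$$
\kappa(\pi^*\cK)=N^2(\kappa+2\alpha)-2N\alpha.
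$$

The divisor $\pi^*D$ is reduced, and $\pi^*\cK$ is bounded by $(\pi^*A,\pi^*C)$. So (5) applies to $\pi^*\cK$ and $\pi^*E$, with $L=\cO((N/e)E)$, and gives
$$
N^2(\kappa+2\alpha)-2N\alpha\leq N^2(A+\rho P/q)\cdot P+N\rho q\,H\cdot P.
$$
Divide by $N^2$ and let $N\to\infty$. Then let $q\to\infty$, so that $P\to C$. We get $\kappa+2\alpha\leq A\cdot C$.

\section{Proposition~\ref{pr-steps}: proof of (1) and (2)}

\subsection{The rank and the Artin conductor}

If the line $X=x$ is not in $D$, proper base change and the Euler--Poincaré formula give
\begin{equation}\label{eq-fiber}
\chi(\cG_x)=(a(\cK_x)-2\rho)r+\rho a-\sum_y\delta_y(\cF,\cK_x).
\end{equation}
Taking $x$ general, Lemma~\ref{lm-tensor} gives the bound for the rank.

Choose $x_1\neq x_2$ such that the lines $X=x_i$ are not in $D$ and $a(\cK_{x_i})=\beta$. Let $\cX$ be a non-trivial Kummer sheaf on $\Pp^1-\{x_1,x_2\}$, and put
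$$
\cN=Rp_{2,*}(\cK\otimes p_1^*\cX)[1].
$$
For general $y$, the sheaf $\cK^y$ is lisse at $x_1$ and $x_2$. So $\cK^y\otimes\cX$ has no inertia coinvariants at $x_1$, its $H^2$ vanishes, and its Euler characteristic is $-\alpha$. With Proposition~\ref{pr-etale}~(1), this shows that $\cN$ is admissible of rank $\alpha$.

The projection formula for the two projections gives $\chi(\Pp^1,\cG\otimes\cX)=\chi(\Pp^1,\cF\otimes\cN)$, that is,
\begin{equation}\label{eq-exchange}
a(\cG)-\drop_{x_1}(\cG)-\drop_{x_2}(\cG)=a(\cF\otimes\cN)-2\alpha r.
\end{equation}
For $\cF=\Ql$, the two drops vanish by~\eqref{eq-fiber}, so that $a(\cN)=\kappa+2\alpha$. For a given $\cF$, we may choose the $x_i$ where $\cG$ is lisse. Lemma~\ref{lm-tensor} then gives
$$
a(\cG)\leq(\kappa+2\alpha)r+\alpha a-2\alpha r=\kappa r+\alpha a.
$$

For the equality case, fix $x_1$, $x_2$ independently of $\cF$. Let $\Theta$ be the set of $y$ such that $\cN$ is not lisse at $y$ or some $(x_i,y)$ lies in $D$. It contains the ordinates of the horizontal components of $D$. If $\cF$ is lisse on $\Theta$, the terms $\delta_y$ in~\eqref{eq-fiber} vanish both for general $x$ and for $x=x_i$. Hence the rank bound is an equality and the drops in~\eqref{eq-exchange} vanish. Since also $\delta_y(\cF,\cN)=0$ for all $y$, the second bound is an equality too.

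\subsection{The individual sheaves}

The complex $(p_2^*\cF\otimes\cK)[2]$ is perverse on the affine surface $U$. By Proposition~\ref{pr-etale}~(1), we have $T^0=0$, and $T^1$ has no punctual sections.

Choose a general $y$, and let $V=\{x:(x,y)\in U\}$. The Gysin map of the section $Y=y$ is a morphism
$$
\cF_y\otimes\cK^y(-1)\longrightarrow T^2
$$
on $V$. On each stalk it is the projection of a representation onto its coinvariants, so it is surjective. Thus $\cQ|V$ is a quotient of the lisse sheaf $(\cK^y)^{\oplus r}$. Having no punctual sections, it is lisse, of rank at most $\rho r$. At a point $x\notin V$, we get
$$
a_x(\cQ)\leq r(\rho+\swan_x(\cK^y))=r\,a_x(\cK^y).
$$
Summing gives $a(\cQ)\leq\alpha r$.

Finally, if $\cQ\neq0$, the projection onto coinvariants gives, on a dense open set, a non-zero map $\cK\to\cQ(1)\boxtimes\cF^\vee$. The irreducible subquotients of an external product are external products, so $\cK$ is split.

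\section{Proposition~\ref{pr-steps}: proof of (3) and (4)}\label{sec-spec}

\subsection{Specialization}

Let $\cK$ be a kernel, and write $R^i=R^ip_{1,*}\cK$. Let $x_1$, $x_2$ be two points where all the $R^i$ are lisse, let $\cX$ be as above, and let $h^i=\dim H^i(S,\cK\otimes p_1^*\cX)$. By the Euler--Poincaré formula, $\kappa=\sum(-1)^ih^i$. Artin's theorem gives $h^0=h^1=0$.

We have $H^2(\Pp^1,R^i\otimes\cX)=0$ for all $i$, because there are no coinvariants at $x_1$. The Leray spectral sequence then shows that $h^4=0$, and that $h^3=0$ if $R^2$ is punctual. Therefore $\kappa\leq h^2$, with equality if $R^2$ is punctual.

Now consider a family, and let $\bar\eta$ be the geometric generic point of $B$. Choose $x_1,x_2\in\Pp^1(k)$ suitable for both $\cK(b_0)$ and $\cK(\bar\eta)$. The open set of $S\times B$ on which the twisted family is lisse and non-zero is a smooth affine threefold. By Proposition~\ref{pr-etale}~(1), the second direct image on $B$ has no punctual sections. Hence
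$$
\kappa(\cK(b_0))\leq h^2(b_0)\leq h^2(\bar\eta)=\kappa(\cK(\bar\eta)).
$$
By constructibility, the last number equals $\kappa(\cK(b))$ for general $b$. This proves (3).

\subsection{Artin--Schreier kernels}

A horizontal line not contained in $D$ meets it in at most $m$ points. The Swan conductors there are bounded by the orders of the poles of $f$, whose sum is at most $m$. So $\alpha\leq2m$, and likewise $\beta\leq2n$.

For general $(f_1,f_2)$, the curve $D=\{f_2=0\}$ is smooth and irreducible. It is transversal to $\{f_1=0\}$ and to the general horizontal and vertical lines. The poles on these lines are simple, so $\alpha=2m$ and $\beta=2n$, and the $H^2$ on a general vertical line vanishes. The kernel is ramified along $D$, which is neither horizontal nor vertical, so it is not split.

After blowing up its $2mn$ base points, the pencil $f$ is smooth and proper near $\infty$, and the exceptional curves are disjoint sections. Hence the complex $Rf_!\Ql$, for $f\colon U\to\Aa^1$, is unramified at $\infty$. Its rank is $\chi_0-2mn$, where $\chi_0=\chi(D)=2m+2n-2mn$. Twisting it by $\cL_\psi$ lowers its Euler characteristic on $\Aa^1$ by its rank, so
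$$
\chi(S,\cK)=(4-\chi_0)-(\chi_0-2mn)=6mn-4m-4n+4.
$$
Thus $\kappa=6mn-4m$. Any pair $(f_1,f_2)$ can be joined to a general pair by a line, and (3) gives $\kappa\leq6mn-4m$ in all cases.

\section{Proposition~\ref{pr-steps}: proof of (5)}\label{sec-twist}

\subsection{The twisting sheaves}

Let $s$ be a section of $L^e$ with divisor $E$, and let $\varpi$ be the étale covering of $U$ defined by $\tau^e=s$. For $\phi\in H^0(S,L^q)$, the quotient $\phi/\tau^q$ is a function on this covering. We put
$$
\cM_\phi=\varpi_*\cL_{\psi(\phi/\tau^q)},
$$
a lisse sheaf of rank $e$ on $U$. The transition functions of $L^q$ are $q$-th powers, so $d\phi$ is a well-defined section of $\Omega^1_S\otimes L^q$. The construction commutes with pull-back.

\begin{lemma}\label{lm-slopes}
Let $s$, $\phi$ be functions on a smooth curve, regular at $z$, with $\mu=\ord_z(s)/e>0$.

\emph{(1)} If $(q-1)\mu>1$, the slopes of $\cM_\phi$ at $z$ are at most $q\mu-1$. They are all equal to $q\mu-1$ if $d\phi(z)\neq0$.

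\emph{(2)} If $\phi$ is the $q$-th power of a unit and $p\nmid\ord_z(s)$, the slopes are all equal to $\mu$.
\end{lemma}

\begin{proof}
The covering is tame, of some ramification index $e'$, and $e'\mu$ is an integer. So the slopes of $\cM_\phi$ are the Swan conductor upstairs divided by $e'$. The function $\phi/\tau^q$ defines the same Artin--Schreier sheaf as
$$
\frac{\phi(z)^{1/q}}{\tau}+\frac{\phi-\phi(z)}{\tau^q}.
$$
The two terms have poles of order at most $e'\mu$ and $e'(q\mu-1)$. The second bound is the larger one, it is prime to $p$, and it is attained if $d\phi(z)\neq0$. This proves (1). In case (2), the sheaf is defined by $\phi^{1/q}/\tau$, whose pole has order $e'\mu$ prime to $p$.
\end{proof}

\subsection{The choice of $\phi$}

Choose a general $\phi_0\in H^0(S,\cO(qH))$. Since $qH$ is very ample, $d\phi_0$ has no zero on $D$. It spans a line subbundle $\Lambda\simeq\cO(-qH)|_D$ of $T^*S|_D$. At a general point of each $D_j$, this line is neither conormal to $D_j$ nor spanned by $dX$. Let $\theta$ be a section of $\cO(H)$ vanishing on no $D_j$, and put $w=\phi_0/\theta^q$.

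At a general point $z\in D_j$, the level curve $Z_z$ of $w$ through $z$ is smooth and transversal to $D$. Let $\lambda_1,\ldots,\lambda_\rho$ be the slopes of $\cK|Z_z$ at $z$, and put
$$
\varsigma(z)=\sum_i\max(\lambda_i,\eps_j).
$$
By the Hasse--Arf theorem, the non-zero $\lambda_i$ are at least $1/\rho>\eps_j$. So no $\lambda_i$ equals $\eps_j$, and
\begin{equation}\label{eq-sw}
\swan_z(\cK|Z_z\otimes\cB)=\rank(\cB)\,\varsigma(z)\quad\text{if all slopes of $\cB$ are equal to $\eps_j$.}
\end{equation}
By Lemma~\ref{lm-slopes}~(2), we may take $\cB=\cM_{\phi_3^q}$ for a general section $\phi_3$ of $L$. Proposition~\ref{pr-etale}~(2) then shows that $\varsigma$ is generically constant on $D_j$. Let $D^\circ$ be a dense open set of smooth points of $D$ on which $\theta\neq0$, the function $w|_D$ is étale, and $\varsigma$ is locally constant.

Choose $\phi_1\in H^0(S,L(-H))$ whose divisor meets $D$ transversally, in a set $\Sigma\subset D^\circ$. Choose $\phi_2\in H^0(S,L)$ with no zero in $\Sigma$. We put
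$$
\phi=\phi_0\phi_1^q+\phi_2^q,\qquad\cA=\cK\otimes\cM_\phi,
$$
so that $d\phi=\phi_1^q\,d\phi_0$.

\subsection{The Euler characteristic of the twist}

Let $z\in D-\Sigma$, and let $Z\not\subset D$ be a smooth curve through $z$ on whose tangent line $\Lambda_z$ is non-zero. With $\mu=(E\cdot Z)_z/e$, we have $(q-1)\mu>(C\cdot Z)_z\geq1$. By Lemma~\ref{lm-slopes}~(1), all slopes of $\cM_\phi|Z$ equal $(P\cdot Z)_z-1$, and this exceeds the slopes of $\cK|Z$. Hence all slopes of $\cA|Z$ have this positive value, and
\begin{equation}\label{eq-dominate}
a_z(\cA|Z)=\rho e\,(P\cdot Z)_z.
\end{equation}
This applies to a general vertical line. So $\beta(\cA)\leq\rho e\,P\cdot H$, and $H^2(\Pp^1,\cA_x)=0$ for general $x$.

Lemma~\ref{lm-cc} now gives $\CC(\cA)$. The zero section has self-intersection $4$. Its intersection number with $\Lambda|_{D_j}$ is the degree of $\Omega^1_S/\Lambda$ on $D_j$, which is $(q-2)H\cdot D_j$. Therefore
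$$
\chi(S,\cA)=\rho e\bigl(4+(q-2)H\cdot P\bigr)+\sum_{z\in\Sigma}m_z,
$$
and consequently
\begin{equation}\label{eq-kappaA}
\kappa(\cA)\leq\rho eq\,H\cdot P+\sum_{z\in\Sigma}m_z.
\end{equation}

\begin{lemma}\label{lm-local}
For $z\in\Sigma\cap D_j$, we have $m_z=eq(\rho+\varsigma(z))\leq eq(A_j+\rho\eps_j)$.
\end{lemma}

We finish the proof of (5) before proving this lemma. The set $\Sigma\cap D_j$ has $(L-H)\cdot D_j\leq P\cdot D_j/q$ points. So~\eqref{eq-kappaA} gives
\begin{equation}\label{eq-final}
\kappa(\cK\otimes\cM_\phi)\leq e\bigl((A+\rho P/q)\cdot P+\rho q\,H\cdot P\bigr).
\end{equation}
For $t\in k^\times$, the section $t\phi$ arises in the same way from $(t\phi_0,\phi_1,t^{1/q}\phi_2)$. Thus~\eqref{eq-final} and the vanishing of $H^2$ also hold for $t\phi$. By (3), applied to the family $\cK\otimes\cM_{t\phi}$, the bound~\eqref{eq-final} holds for $t=0$ as well.

Now $\cM_0=\varpi_*\Ql$ is a sum of $e$ sheaves of rank one and of $\ell$-power order, which are trivial modulo $\ell$. Since $\kappa$ is a linear combination of Euler characteristics, we have $\kappa(\cK\otimes\cM_0)=e\kappa(\cK)$. This proves (5).

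\subsection{Proof of Lemma~\ref{lm-local}}

We deform $\cA$ near $z$ to a sheaf in which the variables separate. Put $b=b_j$, $w_0=w(z)$ and $x=w-w_0$. Let $h$ be a local equation of $D$. Take an étale neighbourhood $W$ of $z$ on which $(x,h)$ are étale coordinates, $\{h=0\}$ maps into $D^\circ\cap D_j$, and $L$ has a trivialization with $s=h^b$. Since $b$ is prime to $e$, the covering $\varpi$ is given by $\eta^e=h$, with $\tau=\eta^b$. Trivializing $\cO(H)$ by $\theta$, we can write
$$
\phi=(w_0+x)v_1^q+v_2^q,
$$
where $v_1(z)=0$, and where $\gamma_1=(\partial v_1/\partial x)(z)$ and $\gamma_2=v_2(z)$ are non-zero.

\medskip
\textbf{Step 1: the family.} Let
$$
W'=\{(\xi,\xi',t)\in W\times W\times\Aa^1\ :\ x(\xi')=t\,x(\xi),\ h(\xi')=h(\xi)\}.
$$
It is étale over $W\times\Aa^1$ by $(\xi,t)$, and we view functions on $W$ as functions of $\xi$. It contains the line $I=\{(z,z,t)\}$. Let $\cK'$ be the pull-back of $\cK$ by $\xi'$; informally, $\cK'$ is $\cK(tx,h)$. Put
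$$
v=tv_1+(1-t)\gamma_1x,\qquad\phi'=(tw_0+x)v^q+(tv_2+(1-t)\gamma_2)^q,
$$
and $\cA'=\cK'\otimes\cM_{\phi'}$. Along $I$, we have $\phi'=\gamma_2^q$ and $\partial v/\partial x=\gamma_1$. After shrinking $W'$ around $I$, we may therefore assume that $\phi'$ is a unit and that $\{v=h=0\}=I$. Near $I$, the fibre $\cA'_1$ at $t=1$ is $\cA$.

For fixed $t$, we have $d\phi'=v^q\,dx$. The restriction of $\cK'$ to a curve is a pull-back of $\cK$ which preserves $h$, so its slopes are still bounded by means of $C$. Hence the proof of~\eqref{eq-dominate} applies to each $\cA'_t$ away from $I$, with $\Lambda$ spanned by $dx$. By Lemma~\ref{lm-cc},
\begin{equation}\label{eq-cct}
\CC(\cA'_t)=\rho e[\text{zero section}]+\rho eP_j[\Lambda]+m(t)[T^*_z],
\end{equation}
where $m(1)=m_z$.

\medskip
\textbf{Step 2: $m(t)$ is constant.} On a fibre of $(x,t)\colon W'\to\Aa^2$, the function $\phi'$ is the $q$-th power of a unit. So $\cM_{\phi'}$ has all slopes $\eps_j$ there, by Lemma~\ref{lm-slopes}~(2). The map $\xi'$ sends this fibre étale onto an open part of a level curve of $w$. By~\eqref{eq-sw}, the Artin conductor of $\cA'$ on the fibre, at a point where $h=0$, is the constant $e(\rho+\varsigma(z))$. So $(x,t)$ is locally acyclic for $\cA'$, by Proposition~\ref{pr-etale}~(2). Composing with a smooth projection, $t$ is locally acyclic as well~\cite[Th.~finitude, App., Cor.~2.7]{SGA}.

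Let $u=x+h$. The fibres of $(u,t)$ are transversal to $\{h=0\}$, and $dx$ is non-zero on them. Outside $I$, the Artin conductor on these fibres is thus the constant $\rho eP_j$, and $(u,t)$ is locally acyclic on $W'-I$. The section $du$ meets only the last component in~\eqref{eq-cct}, with multiplicity one. So $m(t)$ is the total dimension of the vanishing cycles of $(\cA'_t,u)$. By Proposition~\ref{pr-etale}~(3), it does not depend on $t$.

\medskip
\textbf{Step 3: the fibre $t=0$.} The section $dh$ also meets only the last component in~\eqref{eq-cct}. So $m(0)$ is the total dimension of the vanishing cycles of $(\cA'_0,h)$ at $z$. These are the nearby cycles, since $\cA'_0$ is zero on $\{h=0\}$.

Near $z$, the sheaf $\cK'_0$ is the pull-back by $h$ of $\cK|Z_z$, and $\phi'=\gamma_1^qx^{q+1}+\gamma_2^q$. The nearby cycles are therefore $\cK|Z_z\otimes\cB$, where $\cB$ is induced from $k((\eta))$ to $k((h))$ by
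$$
\cL_{\psi(\gamma_2\eta^{-b})}\otimes\Psi.
$$
Here $\Psi$ denotes the nearby cycles at $x=0$, for the function $\eta$, of the Artin--Schreier sheaf of $\gamma_1^qx^{q+1}\eta^{-bq}$.

To compute $\Psi$, push forward by $x\mapsto y=x^{q+1}$. The direct image of $\Ql$ is the sum of $\Ql$ and of $q$ non-trivial Kummer sheaves. After twisting by $\cL_{\psi(y\zeta)}$, the constant summand has no nearby cycles at $\zeta=\infty$~\cite[Th.~1.3.1.2]{Lau3}. Each Kummer sheaf contributes its local Fourier transform $\mathcal{F}^{(0,\infty')}$, in degree $1$, which is tame of rank one~\cite[Th.~2.4.3]{Lau3}. Nearby cycles commute with the change of trait $\zeta=\gamma_1^q\eta^{-bq}$. Hence $\Psi$ is tame of rank $q$.

It follows that $\cB$ has rank $eq$ and that all its slopes equal $b/e=\eps_j$. By~\eqref{eq-sw},
$$
m_z=m(0)=eq(\rho+\varsigma(z))\leq eq\bigl(a_z(\cK|Z_z)+\rho\eps_j\bigr)\leq eq(A_j+\rho\eps_j).
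$$
This proves the lemma, and completes the proof of Proposition~\ref{pr-steps}.\qed

\section{Proof of Theorem~\ref{th-constant}}

All implied constants in this section depend only on $\cK$.

\subsection{The upper bound}

By~\eqref{eq-punct}, we may assume that $\cF$ has no punctual sections. It has rank $r$ and $\nu$ singular points in $\Pp^1$, with $r+\nu\leq c+1$. Put $\Delta=\sum_y\drop_y(\cF)$. Then $\Delta\leq r\nu\leq(c+1)^2/4$ and $a=\Delta+O(c)$. Theorem~\ref{th-general} and Proposition~\ref{pr-steps}~(1) give
\begin{equation}\label{eq-up}
\rank(T^1)\leq\rho\Delta+O(c),\qquad a(\cG)\leq\alpha\Delta+O(c).
\end{equation}
We show that a part $(\alpha-\sigma)\Delta$ of the second bound consists of drops at only $O(c)$ points.

Let $X_0$ and $Y_0$ be the coordinates of the vertical and of the horizontal components of $D$. Let $X_1$ be the finite set of $x\notin X_0$ such that the line $X=x$ contains a singular point of $D$, or $a(\cK_x)\neq\beta$, or $a_y(\cK_x)$ differs from its general value for some $y\in Y_0$.

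For general $x$, only the points $y\in Y_0$ contribute to the sum in~\eqref{eq-fiber}, and each contributes $O(c)$. So for $x\in X_0$, where $\cG_x=0$, we have $\drop_x(\cG)=\rank(\cG)=\rho\Delta+O(c)$.

Next let $x\notin X_0\cup X_1$ and $y\in Y_0$. By the semicontinuity in Proposition~\ref{pr-etale}~(2), applied to $p_2^*\cF\otimes\cK$ near $(x,y)$, the term $\delta_y(\cF,\cK_x)$ is at least its general value. Comparing~\eqref{eq-fiber} at $x$ and at a general point, and using Lemma~\ref{lm-tensor}, we obtain
$$
\drop_x(\cG)\geq\rho\sum_{y\notin Y_0,\ (x,y)\in D}\drop_y(\cF).
$$

Let $\Xi$ consist of $X_0$ and of those $x\notin X_1$ such that $(x,y)\in D$ for some singular point $y\notin Y_0$ of $\cF$. Then $|\Xi|=O(c)$. All but $O(1)$ horizontal lines meet $D$ in exactly $(\alpha-\sigma)/\rho$ points, none of them above $X_1$. Each drop of $\cF$ is at most $c$. Therefore
$$
\sum_{x\in\Xi}\drop_x(\cG)\geq(\alpha-\sigma)\Delta-O(c).
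$$

The contribution of a point $x$ to $\sing(T^1)+\sum_x\swan_x(T^1)$ is at most $1+\swan_x(T^1)$ if $x\in\Xi$, and at most $a_x(T^1)$ otherwise. Since $[T^1]=[\cG]+[T^2]$ in the Grothendieck group, the total is at most
$$
|\Xi|+a(\cG)-\sum_{x\in\Xi}\drop_x(\cG)+a(\cQ)\leq\sigma\Delta+O(c).
$$
With~\eqref{eq-up}, this gives $\cond(T^1)\leq(\rho+\sigma)c^2/4+O(c)$.

\subsection{The lower bound}

Take the middle extension $\cF=\cL_{\chi(g)}^{\oplus r}$ on $\Aa^1$, where $\chi$ has order $\ell$ and $g=\prod_{i=1}^{\nu}(Y-y_i)$ with the $y_i$ general. Modulo $\ell$, its class is $r$ times that of the constant sheaf on $\Aa^1-\{y_1,\ldots,y_\nu\}$. So the class of $\cG$ modulo $\ell$ is $r$ times the sum of a fixed class and of the classes of the $\cK^{y_i}$. Hence
$$
\cond(T^1)\geq\rank(\cG)+\sum_x\swan_x(\cG)=(\rho+\sigma)r\nu+O(r).
$$
Taking $r=\nu=\lfloor(c-1)/2\rfloor$ finishes the proof.\qed

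\section{Two special examples}\label{sec-special}

\subsection{The Fourier transform}

The kernel $\cL_{\psi(XY)}$ on $\Aa^2$ is not split. It has $\rho=\sigma=1$, $\alpha=\beta=2$ and $\chi(S,\cK)=1$, so $\kappa=1$. Theorem~\ref{th-general} gives
$$
\rank(T^1)\leq a,\qquad a(T^1)+\pct(T^2)\leq r+2a.
$$
Thus $\cond(T^1)\leq\frac34(c+1)^2+c$ for every sheaf of conductor $c$ on $\Aa^1$. By Theorem~\ref{th-constant}, the true maximum is $c^2/2+O(c)$.

For a general Artin--Schreier kernel of bidegree $(m,n)$, we have $\sigma=m$, and the maximum is $(m+1)c^2/4+O_{\cK}(c)$.

\subsection{Equality in Theorem~\ref{th-kernel}}

Let $D$ be a general smooth curve of bidegree $(m,n)$, and let $\cK$ be constant of rank $\rho$ on $U$. It is bounded by $(\rho D,D)$. We have $\alpha=\rho m$, $\beta=\rho n$ and $\chi(S,\cK)=\rho(4-\chi(D))$. Hence $\kappa+2\alpha=2\rho mn=A\cdot C$.

For wild examples, let $D$ be any reduced ample curve, however singular. Let $E=\sum b_jD_j$ satisfy $\cO(E)\simeq L^e$ and $(q-1)b_j>e$ for all $j$, and put $P=qE/e$. Take $\cK=\cM_\phi$ for a general $\phi\in H^0(S,L^q)$, so that $d\phi$ has no zero on $D$. By Lemma~\ref{lm-slopes}~(1), this kernel is bounded by $(eP,P)$, and $\alpha+\beta=eP\cdot H$. Lemma~\ref{lm-cc} applies with $\Sigma$ empty and $\Lambda\simeq L^{-q}|_D$. It gives $\chi(S,\cK)=e(4+(P-2H)\cdot P)$, and therefore
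$$
\kappa+2\alpha=eP\cdot P=A\cdot C.
$$

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Astérisque 100 (1982).

\bibitem{SGA} P. Deligne, \emph{Cohomologie étale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{FKM1} É. Fouvry, E. Kowalski and Ph. Michel, \emph{Algebraic twists of modular forms and Hecke orbits}, Geom. Funct. Anal. 25 (2015), 580--657.

\bibitem{FKM} É. Fouvry, E. Kowalski and Ph. Michel, \emph{On the conductor of cohomological transforms}, Ann. Fac. Sci. Toulouse Math. (6) 30 (2021), 203--254.

\bibitem{Hu} H. Hu, \emph{Semi-continuity of conductors, and ramification bound of nearby cycles}, J. reine angew. Math. (2023); arXiv:2102.06105.

\bibitem{HT} H. Hu and J.-B. Teyssier, \emph{Estimates for Betti numbers and relative Hermite--Minkowski theorem for perverse sheaves}, arXiv:2502.11060.

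\bibitem{HY} H. Hu and E. Yang, \emph{Semi-continuity for total dimension divisors of étale sheaves}, Internat. J. Math. 28 (2017); arXiv:1511.04866.

\bibitem{Kato} K. Kato, \emph{Class field theory, $\mathcal{D}$-modules, and ramification on higher dimensional schemes, I}, Amer. J. Math. 116 (1994), 757--784.

\bibitem{Katz} N. M. Katz, \emph{A semicontinuity result for monodromy under degeneration}, Forum Math. 15 (2003), 191--200.

\bibitem{Lau1} G. Laumon, \emph{Semi-continuité du conducteur de Swan (d'après P. Deligne)}, Astérisque 82--83 (1981), 173--219.

\bibitem{Lau2} G. Laumon, \emph{Caractéristique d'Euler--Poincaré des faisceaux constructibles sur une surface}, Astérisque 101--102 (1983), 193--207.

\bibitem{Lau3} G. Laumon, \emph{Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil}, Publ. Math. IHÉS 65 (1987), 131--210.

\bibitem{Saito} T. Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017), 597--695.

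\bibitem{Saito2} T. Saito, \emph{Characteristic cycles and the conductor of direct image}, J. Amer. Math. Soc. 34 (2021), 369--410.

\bibitem{SFFK} W. Sawin, A. Forey, J. Fresán and E. Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023), 653--726.

\bibitem{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\end{thebibliography}

\end{document}
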